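# Anisotropic Heisenberg chain with an arbitrary boundary twist: exact current and its scaling at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an open $XXZ$ chain of $N$ spins whose ends are pumped towards two directions in the $XY$ plane that differ by an angle $\theta$. In the limit of strong boundary coupling we express the transversal magnetization current exactly through the normalization of the steady state, and we derive its behaviour at large $N$. The isotropic law $2\theta/N$ is replaced by three different laws. For $\Delta=\cos\eta$ with generic irrational $\eta/\pi$, the current is of exact order $N^{-1/2}$ for most $\theta$, and it takes each sign on asymptotically half of any interval of angles. For rational $\eta/\pi$ it is exponentially small. For $\Delta=\cosh\mu>1$ it is asymptotic to $16\sinh\mu\,\sin\theta\,e^{-\mu(N-1)}$. In the easy-plane cases the harmonic profile of the isotropic chain is replaced by a bulk without magnetization.

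---

A spin chain coupled to Lindblad reservoirs at its ends is one of the few interacting quantum systems whose nonequilibrium steady state (NESS) can be written down [2,3,4]. When the two reservoirs polarize the end spins along different axes, they impose a twist on the chain. Popkov, Karevski and Schütz [1] worked out the response of the isotropic chain to such a twist. They found a harmonic magnetization profile and a transversal current that saturates at $2\theta/N$ for strong coupling. They also pointed out that the scaling of the anisotropic chain was unknown.

The purpose of this paper is to determine that scaling in the strong coupling (Zeno) limit.

The anisotropic model was solved for small $N$ by Popkov [5], who inferred an exponential decay of the current for $\Delta\gg1$. At special twisting angles the Zeno NESS is a pure spin helix [6] or is built from helices with kinks [7]. Popkov, Prosen and Zadnik [8] found a matrix product ansatz (MPA) for the Zeno NESS at arbitrary polarizations, and Popkov, Zhang and Prosen [9] brought it to an explicit bidiagonal form. Numerical evaluation of the MPA showed resonances in the current that become sharper and denser as $N$ grows [7,8]. The spectrum of the NESS was later expressed through Bethe roots [10]. To our knowledge, no large-$N$ law for the current of the twisted chain has been derived at any fixed $\Delta\ne0,\pm1$.

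Here we derive such laws for generic and for rational easy-plane anisotropy, and for every easy-axis anisotropy. The starting point is the MPA of [8,9], which we rederive in a convenient form. Our contribution is the current formula (10) and the asymptotic analysis based on it.

The paper is arranged as follows. Sec. I defines the model and its steady state. Sec. II treats the magnetization profiles and Sec. III the current. The Appendices contain the proof of the steady state formula and the estimates of the normalization.

## I. The model

Label the sites $0,\dots,n$, with $n=N-1\ge2$. The density matrix obeys

$$
\partial_t\rho=-i[H,\rho]+4\Gamma\big(\mathcal L[X_L]+\mathcal L[X_R]\big)\rho,\qquad
\mathcal L[X]\rho=X\rho X^\dagger-\tfrac12\{X^\dagger X,\rho\}, \tag{1}
$$

where $H=\sum_{k=0}^{n-1}h_{k,k+1}$ and $h=\sigma^x\otimes\sigma^x+\sigma^y\otimes\sigma^y+\Delta\,\sigma^z\otimes\sigma^z$. Put

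$$
\sigma(\phi)=\sigma^x\cos\phi+\sigma^y\sin\phi,\qquad \dot\sigma(\phi)=\sigma(\phi+\tfrac\pi2),\qquad P(\phi)=\tfrac12\big(1+\sigma(\phi)\big).
$$

The operators $X_L=\frac12(\dot\sigma_0(0)+i\sigma_0^z)$ and $X_R=\frac12(\dot\sigma_n(\theta)+i\sigma_n^z)$ drive the end spins to $P(0)$ and $P(\theta)$. For $\Delta=1$ this is the model of [1]. We write $\Delta=\cos\eta$, with $0<\eta<\pi$ for $|\Delta|<1$, and $\eta=i\mu$ or $\pi-i\mu$ for $\Delta=\pm\cosh\mu$, $\mu>0$.

A *path* is a sequence $m_0=0,m_1,\dots,m_n$ with steps $\pm1$. It ends in the set $I_n=\{-n,-n+2,\dots,n\}$. On the interior sites define

$$
W_m=\sum_{\text{paths with }m_n=m}\ \bigotimes_{k=1}^{n-1}P(m_k\eta),\qquad
\Omega=\sum_{m\in I_n}(-1)^{(n-m)/2}\cot\frac{m\eta-\theta}{2}\;W_m . \tag{2}
$$

For real $\eta$, each term of $W_m$ projects on a helix with kinks, so $W_m\ge0$. For $|\Delta|>1$ one has $W_m^\dagger=W_{-m}$ and $\Omega^\dagger=(-1)^n\Omega$. We call $\theta$ *resonant* if $\theta\equiv m\eta\pmod{2\pi}$ for some $m\in I_n$.

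**Theorem 1.** *Let $\Delta\neq0,\pm1$ and let $\theta$ be non-resonant. As $\Gamma\to\infty$, the NESS converges to*

$$
P(0)\otimes R\otimes P(\theta),\qquad R=\Omega^2/Z_n(\theta),\qquad Z_n(\theta)=\operatorname{Tr}\Omega^2 . \tag{3}
$$

This is the solution of [8,9], written out for polarizations in the plane. Appendix A gives a proof, including uniqueness. From now on $\Gamma\to\infty$ is taken first, and $\theta$ is non-resonant.

Expectation values are sums over pairs of paths. For a pair put $s_k=(m_k+m_k')/2$, $d_k=(m_k-m'_k)/2$ and $c_d=\cos d\eta$. Each step changes exactly one of $s$ and $d$, by $\pm1$. We call a step *parallel* if it changes $s$. The one-site traces are

$$
\operatorname{tr}P(m_k\eta)P(m_k'\eta)=c_{d_k}^2,\qquad
\operatorname{tr}P(m_k\eta)(\sigma^x\pm i\sigma^y)P(m_k'\eta)=c_{d_k}e^{\pm is_k\eta}. \tag{4}
$$

Hence

$$
G^{(n)}_{mm'}:=\operatorname{Tr}W_mW_{m'}=\sum_{\text{pairs ending at }m,m'}\ \prod_{k=1}^{n-1}c_{d_k}^2 . \tag{5}
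$$

We abbreviate $G_m^{(n)}=G^{(n)}_{mm}$, and drop the superscript when it equals $n$. On $\ell^2(\mathbb Z)$ we use the operators

$$
c|d\rangle=c_d|d\rangle,\qquad J_t|d\rangle=2t|d\rangle+|d+1\rangle+|d-1\rangle,\qquad J=J_1 .
$$

For $|\Delta|<1$ the results depend on the arithmetic of $\alpha=\eta/\pi$. Call the pair $(\eta,n)$ *$B$-regular* if

$$
B\operatorname{dist}(d\alpha,\mathbb Z)\ \ge\ \frac1{d^2}+\frac1d\min\Big(\frac d{\sqrt n},\frac{\sqrt n}d\Big)^{1/2}\qquad\text{for all integers }d\ge1 . \tag{6}
$$

This is the generic situation. The right-hand side sums to less than 7, so for each $n$ the condition fails only on a set of $\alpha$ of measure below $14/B$. If $\alpha$ is badly approximable, for instance a quadratic irrational, one value of $B$ works for all $n$.

We say that a statement holds *for most $\theta$* if, for every $B$ and $\varepsilon>0$, it holds outside a set of angles of measure $\varepsilon$, for all $B$-regular pairs with $n\ge n_0(B,\varepsilon)$. Constants $C$ may change from line to line. They depend only on $B$, or only on $\Delta$ in the rational and easy-axis cases.

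## II. Steady state magnetization profiles

The trace $\operatorname{tr}P(\phi)\sigma^zP(\phi')$ is odd under $\phi\leftrightarrow\phi'$. Therefore $\langle\sigma_k^z\rangle=0$ at every site. For the in-plane components we find that the helix of [1] does not survive an easy-plane anisotropy: for most $\theta$,

$$
|\langle\sigma^x_k+i\sigma_k^y\rangle|\le C\,n^7e^{-\min(k,n-k)/C}. \tag{7}
$$

To see this, use (4) and fix the final value $s=(m+m')/2$ by a Fourier integral. With $d=(m-m')/2$, $t=\cos(\varphi+\eta)$ and $t'=\cos\varphi$,

$$
\operatorname{Tr}W_m(\sigma^x_k+i\sigma_k^y)W_{m'}
=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-is\varphi}\,
\langle0|(cJ_tc)^k(J_{t'}c^2)^{n-k-1}J_{t'}|d\rangle . \tag{8}
$$

Let $\kappa=(1+|\Delta|)/2<1$ and $\lambda=\|cJc\|\ge2$. The inequality $|\cos x\cos(x+\eta)|\le\kappa$ gives both $|tt'|\le\kappa$ and $\|cJ_0c\|\le2\kappa\le\kappa\lambda$. The norm $\|cJ_tc\|$ is even and convex in $t$, so

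$$
\|cJ_tc\|\le\lambda\big(\kappa+(1-\kappa)|t|\big).
$$

One of $|t|,|t'|$ is at most $\sqrt\kappa$. Thus (8) is bounded by $C\lambda^ne^{-\min(k,n-k)/C}$.

For most $\theta$ all cotangents in (2) are at most $2n^2$ in modulus, and $Z_n\ge\lambda^n/(Cn)$ by Appendix B. Summing over $m,m'$ gives (7). For rational $\alpha$, Appendix C gives the same bound without the factor $n^7$, for all non-resonant $\theta$ and large $n$.

## III. Magnetization currents

In the anisotropic chain only the $z$ magnetization is locally conserved. Its current is $\hat\jmath_k=2(\sigma_k^x\sigma_{k+1}^y-\sigma_k^y\sigma_{k+1}^x)$, and the steady value $j^z$ does not depend on $k$.

Insert $\hat\jmath_k$ at an interior bond. By (4), the factor $c_{d_k}^2c_{d_{k+1}}^2$ in (5) is replaced by $2c_{d_k}c_{d_{k+1}}\sin((s_{k+1}-s_k)\eta)$. This vanishes unless the step is parallel, and then it equals $\pm2\sin\eta\,c_{d_k}^2$. Deleting that step leaves a correctly weighted pair of paths of length $n-1$. Hence

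$$
\operatorname{Tr}W_m\hat\jmath_kW_{m'}=2\sin\eta\,\big(G^{(n-1)}_{m-1,m'-1}-G^{(n-1)}_{m+1,m'+1}\big). \tag{9}
$$

The same computation applies to the boundary bond, where $j^z=2\langle\sigma_1^y\rangle$. Summing over $m,m'$, we obtain the exact current

$$
\boxed{\ j^z=2\sin\eta\ \frac{Z_{n-1}(\theta-\eta)-Z_{n-1}(\theta+\eta)}{Z_n(\theta)}\ } \tag{10}
$$

For $N=3$ this gives $j^z=4\Delta\sin\theta/(1+2\Delta^2+\cos\theta)$. It agrees with [1] at $\Delta=1$ and with [5] at $\theta=\pi/2$.

Replacing $\eta$ by $\pi-\eta$ in (2) is equivalent, up to a sign and one-site unitaries, to replacing $\theta$ by $n\pi-\theta$. Therefore

$$
j^z(-\Delta,\theta)=j^z(\Delta,n\pi-\theta), \tag{11}
$$

in accordance with the symmetry found in [5].

**Irrational $\eta/\pi$.** As $\theta$ approaches the resonance $m\eta$, the state $R$ tends to $R_m=W_m^2/G_m$. Let $j_m$ be the current of $R_m$, and define probabilities

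$$
p_m(\theta)\propto\frac{G_m}{\sin^2\frac12(m\eta-\theta)},\qquad \sum_{m\in I_n}p_m=1 .
$$

**Theorem 2.** *For every $B$ and $\varepsilon>0$ there are $C_\varepsilon$ and $n_0$ such that the following holds for all $B$-regular pairs with $n\ge n_0$. Outside a set of $\theta$ of measure $\varepsilon$,*

$$
\frac1{C_\varepsilon\sqrt N}\ \le\ |j^z|\ \le\ \frac{C_\varepsilon}{\sqrt N}, \tag{12}
$$

$$
\Big\|R-\sum_mp_mR_m\Big\|_1\le\varepsilon,\qquad
\Big|j^z-\sum_mp_mj_m\Big|\le\frac{\varepsilon}{\sqrt N}. \tag{13}
$$

*Moreover, in every arc $I$ of the circle, the set where $j^z>0$ has measure $|I|/2$ up to an error $\varepsilon$. The same holds for the set where $j^z<0$.*

The proof is in Appendix B. The mechanism can be read off from (13). The weights $G_m$ are concentrated on $|m|\lesssim\sqrt N$, and in this range $j_m$ is of order $m/N$. The corresponding angles $m\eta$ cover the circle with spacing of order $N^{-1/2}$. A typical $\theta$ selects a few nearby resonances, with $|m|\sim\sqrt N$ and with either sign of $m$.

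The typical current is thus much larger than the isotropic one, but its direction is not determined by the direction of the twist. The exceptional set in (12) cannot be dropped, since $j^z\to2\sin\eta$ as $\theta\to n\eta$, which is the pure helix [6].

**Rational $\eta/\pi$.** Let $\eta=\pi l/q$ in lowest terms, with $q\ge3$. For $0\le\nu\le q-2$, restrict $J$ to the indices $1\le k\le q-1-\nu$ and put

$$
S_\nu=\operatorname{diag}\big(\sin k\eta\,\sin(k+\nu)\eta\big),\qquad
z_n(\nu)=\sum_{k,k'}\langle k|S_\nu(JS_\nu)^{n-1}|k'\rangle .
$$

**Theorem 3.** *The current is*

$$
j^z=8\sin\eta\ \frac{\sum_{\nu=1}^{q-2}z_{n-1}(\nu)\sin\nu\eta\,\sin\nu\theta}{z_n(0)+2\sum_{\nu=1}^{q-2}z_n(\nu)\cos\nu\theta}, \tag{14}
$$

*and $|j^z|\le Ce^{-N/C}$ uniformly in non-resonant $\theta$.*

The proof is in Appendix C. For $\Delta=1/2$, Eq. (14) becomes

$$
j^z=\frac{2\sin\theta}{(3/2)^{N-2}+\cos\theta}\qquad\text{for all }N\ge3 .
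$$

At $N=4$ and $\theta=\pi/2$ this equals $8/9$, the value that follows from the four-site solution in [5].

**Easy axis.** Here the leading term can be found completely (Appendix D).

**Theorem 4.** *For $\Delta=\cosh\mu>1$ and $N\to\infty$, uniformly in non-resonant $\theta$,*

$$
j^z=16\sinh\mu\;e^{-\mu(N-1)}\big(\sin\theta+o(1)\big). \tag{15}
$$

*For $\Delta=-\cosh\mu$ the right-hand side is multiplied by $(-1)^N$.*

This proves the exponential decay and the sign alternation reported in [5], and fixes the exact rate and amplitude for every $|\Delta|>1$.

## IV. Conclusions

We have extended the analysis of the twisted Heisenberg chain [1] to anisotropic exchange at strong boundary coupling. The current is given by (10) for all sizes. Its isotropic scaling $1/N$ turns out to be special. A generic easy-plane anisotropy raises the current to order $N^{-1/2}$ and makes its sign erratic. Rational easy-plane and easy-axis anisotropies suppress it exponentially.

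Our results concern the limit $\Gamma\to\infty$ taken before $N\to\infty$, with both polarizations in the plane. They do not cover finite $\Gamma$, or polarizations out of the plane, for which [8] reports an exponential decay in a numerical example. We have not shown that $\sqrt N j^z$ has a limiting distribution in the irrational case.

## Appendix A: The strong coupling limit

**Reduction to the interior.** We follow the standard Zeno expansion [11,12]. Write the generator in (1) as $\mathcal K+4\Gamma\mathcal D$, and let $\mathcal P\rho=P(0)\otimes\operatorname{tr}_{0,n}\rho\otimes P(\theta)$. Then $\mathcal{PD}=\mathcal{DP}=0$, and $\mathcal D$ is invertible on the range of $1-\mathcal P$. A steady state therefore satisfies

$$
\mathcal{PK}\rho=0,\qquad
(1-\mathcal P)\rho=-(4\Gamma)^{-1}\mathcal D^{-1}(1-\mathcal P)\mathcal{KP}\rho+O(\Gamma^{-2}).
$$

The left bond is $\sigma_0^x\sigma_1^x+X_L^\dagger g_L+X_Lg_L^\dagger$ with $g_L=\dot\sigma_1(0)+i\Delta\sigma_1^z$. The right bond has the same form with $g_R=\dot\sigma_{n-1}(\theta)+i\Delta\sigma_{n-1}^z$. Coherences of a boundary spin are eigenoperators of $\mathcal D$ with eigenvalue $-1/2$. For $R_\Gamma=\operatorname{tr}_{0,n}\rho$ this gives

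$$
-i[H_D,R_\Gamma]+\Gamma^{-1}\big(\mathcal L[g_L]+\mathcal L[g_R]\big)R_\Gamma=O(\Gamma^{-2}).
$$

Here $H_D=H_0+V$, where $H_0$ is the sum of the interior bonds and $V=\sigma_1(0)+\sigma_{n-1}(\theta)$. Let $\Pi$ be the orthogonal projection on the operators that commute with $H_D$. Every limit point $R$ of $R_\Gamma$ obeys

$$
[H_D,R]=0,\qquad \Pi\big(\mathcal L[g_L]+\mathcal L[g_R]\big)R=0 . \tag{A1}
$$

**$\Omega^2$ is a solution.** Let $Tf(z)=f(z+\eta)$, and for a parameter $a$ put

$$
M=P(z+a)T-P(z-a)T^{-1},\qquad \tilde M=\sigma^z(T+T^{-1}).
$$

The Pauli algebra gives

$$
\begin{aligned}
[h,P(\phi)\otimes P(\phi')]=\tfrac i2\Big(&\sigma^z\otimes\big(\Delta\dot\sigma(\phi')-\dot\sigma(\phi)\big)+\big(\Delta\dot\sigma(\phi)-\dot\sigma(\phi')\big)\otimes\sigma^z\\
&-\sin(\phi'-\phi)\,(\sigma^z\otimes1-1\otimes\sigma^z)\Big).
\end{aligned}
$$

From this follows the divergence relation

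$$
[h,M\otimes M]=-i\sin\eta\,(\tilde M\otimes M-M\otimes\tilde M). \tag{A2}
$$

Indeed, on both sides the coefficient of $T^{\pm2}$ is $\mp i\sin\eta\,[\sigma^z\otimes P(z\pm a\pm\eta)-P(z\pm a)\otimes\sigma^z]$. The coefficient of $T^0$ is $i\sin\eta\,[\sin(\eta-a)\,\sigma^z\otimes\dot\sigma(z)+\sin a\,\dot\sigma(z)\otimes\sigma^z]$.

Put $\Omega_a=(M_1\cdots M_{n-1}r_a)(0)$, with $r_a$ a function on $\eta I_{n-1}$. By (A2), $[H_0,\Omega_a]$ telescopes to two boundary terms. We cancel them with the field $\frac{\sin\eta}{\sin a}V$, using $[\sigma(\phi),P(z)]=i\sin(z-\phi)\sigma^z$. The left term cancels identically. The right term cancels if

$$
\sin\Big(\frac{z-\theta}2+a\Big)r_a(z+\eta)=\sin\Big(\frac{z-\theta}2-a\Big)r_a(z-\eta),\qquad z\in\eta I_{n-2}.
$$

At $a=\eta$ a solution is

$$
r_\eta(z)=(T-T^{-1})\cot\frac{z-\theta}2=\frac{2\sin\eta}{\cos(z-\theta)-\Delta},
$$

and then $\Omega_\eta=\Omega$. For non-resonant $\theta$ the coefficients of the recursion do not vanish at $a=\eta$, so $r_a$ continues smoothly to nearby $a$. Thus

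$$
\Big[H_0+\frac{\sin\eta}{\sin a}V,\ \Omega_a\Big]=0 .
$$

At $a=\eta$ this says $[H_D,\Omega]=0$. Its derivative in $a$ says $[H_D,\partial_a\Omega_a]=\cot\eta\,[V,\Omega]$. Applying $\Pi$ and using $\Delta\ne0$, we get $[\Pi V,\Omega]=0$.

Next, for $g=\dot\sigma(\phi)+i\Delta\sigma^z$,

$$
gP(z)-P(z)g^\dagger=i\big(\Delta-\cos(z-\phi)\big)\sigma^z .
$$

At the left end $z=\pm\eta$, so this vanishes. At the right end its product with $r_\eta$ is constant in $z$ and is annihilated by $T-T^{-1}$. Hence $g\Omega=\Omega g^\dagger$ for $g=g_L,g_R$, and so $g\Omega^2g^\dagger=\Omega g^\dagger g\Omega$.

For $R=\Omega^2$, the second expression in (A1) therefore equals $\Omega Y\Omega-\frac12\{Y,\Omega^2\}$, where

$$
Y=\Pi(g_L^\dagger g_L+g_R^\dagger g_R)=2+2\Delta^2-2\Delta\,\Pi V .
$$

It vanishes because $Y$ commutes with $\Omega$.

**$\Omega$ is invertible.** Put $\zeta=e^{-i\theta}$, $\sigma^{[0]}=1$ and $\sigma^{[\pm1]}=(\sigma^x\mp i\sigma^y)/2$. At $a=\eta$ we have $M=(T-T^{-1})\circ P(z)$, and $P(z)=\frac12\sum_{b=0,\pm1}e^{ibz}\sigma^{[b]}$. For small $|\zeta|$, $\cot\frac{z-\theta}2=-i-2i\sum_{k\ge1}\zeta^ke^{ikz}$. Hence

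$$
\Omega=-4i^{n+1}\sum_{k_1,\dots,k_n\ge1}\zeta^{k_n}\prod_{i=1}^n\sin k_i\eta\ \bigotimes_{i=1}^{n-1}\sigma^{[k_i-k_{i+1}]}, \tag{A3}
$$

where the sum is restricted to $|k_i-k_{i+1}|\le1$.

The coefficient of $\zeta$ is a nonzero multiple of the identity, plus strings whose last nontrivial factor is $\sigma^{[1]}$. It is triangular in a lexicographic order, hence invertible. So the rational function $\det\Omega$ has a zero of order $2^{n-1}$ at $\zeta=0$. By the symmetry $\theta\to-\theta$ it has another such zero at $\zeta=\infty$.

The ranks of the residues in (2) add up to at most the number of paths, $2^n$. Thus $\det\Omega$ has at most $2^n$ poles, counted with order, and it can have no further zeros.

**Uniqueness.** We use Frigerio's argument [13] with the faithful solution $R=\Omega^2/Z_n$. Suppose that $O$ commutes with $H_D$ and that $\Pi\sum_g\mathcal L[g]^*O=0$. Take the expectation in $R$ of the identity

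$$
\mathcal L[g]^*(O^\dagger O)-O^\dagger\mathcal L[g]^*O-(\mathcal L[g]^*O^\dagger)O=[g,O]^\dagger[g,O],
$$

summed over $g$. The left side gives zero, so $[g,O]=0$. The same holds for $O^\dagger$.

As $g_L$ and $g_L^\dagger$ generate all operators on site 1, $O$ acts trivially there. Commutation with $H_D$ then makes it trivial on sites $2,3,\dots$ in turn. The adjoint problem has only constant solutions, so the solutions of (A1) form a one-dimensional space. This proves Theorem 1.

## Appendix B: Computation of $Z_n(\theta)$ for irrational $\eta/\pi$

Throughout, $(\eta,n)$ is $B$-regular and $n$ is large. We write $\|\cdot\|_p$ for Schatten norms.

**Arithmetic.** By (6), the points $d\eta$ with $0\le d\le u\sqrt n$ are separated modulo $\pi$ by at least $C^{-1}n^{-1/2}\min(u^{-1/2},u^{-3/2})$. Hence

$$
\sum_{0<|d|\le u\sqrt n}\sin^{-2}d\eta\le Cn(u+u^3). \tag{B1}
$$

For each $Q\ge1$, Dirichlet's theorem gives a reduced fraction $l/q$ with $q\le Q$ and $|q\alpha-l|\le1/Q$. Any $q$ consecutive multiples of $\alpha$ then match $q$ equidistant points modulo 1, with errors at most $1/q$. Condition (6) forces $q\ge n^{1/8}/C$ when $Q=n^{1/4}$, and $q\ge\sqrt n/C$ when $Q=\sqrt n$.

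In particular, let $I_*=\{m\in I_n:\sqrt n\le m\le4\sqrt n\}$. The angles $m\eta$, $m\in I_*$, are $C^{-1}n^{-1/2}$-separated and $Cn^{-1/2}$-dense on the circle.

**The transfer operator.** Let $\mathcal A(d,d')=\langle d|J(c^2J)^{n-1}|d'\rangle$ and $A_n=\mathcal A(0,0)=\langle0|(cJc)^n|0\rangle$. By (5), $\sum_mG_{m,m-2d}=\mathcal A(0,d)$. Prepending a parallel step, and using $0\le cJc\le4$, we find $2\le A_n/A_{n-1}\le4$.

Starting the second path at $-2d$ only rotates its operator about the $z$ axis. So $\mathcal A(d,d')=\sum_m\operatorname{Tr}W_mUW_{m+2d-2d'}U^\dagger$ for a unitary $U$, and the Cauchy–Schwarz inequality gives $\mathcal A(d,d')\le A_n$. Each row of $\mathcal A$ has at most $2n+1$ nonzero entries. Therefore

$$
\lambda^n\le(2n+1)A_n . \tag{B2}
$$

**Single resonances.** Normalize the weights of the pairs with $d_n=0$ to a probability, with expectation $\mathbb E_n$. Let $L$ be the number of parallel steps. Given the path of $d$, the coordinate $s$ is a simple random walk of $L$ steps. Thus

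$$
G_m^{(n)}=A_n\,\mathbb E_n\beta_L(m),\qquad \beta_L(m)=2^{-L}\binom L{(L+m)/2}.
$$

The weight of a pair is $\prod_{k=0}^{n-1}|c_{d_k}c_{d_{k+1}}|\le\kappa^{n-L}$, and $A_n\ge2^n$. Hence $\mathbb E_nt^L\le(t+\kappa)^n$ for $t>0$. Taking $t=(1-\kappa)/2$ shows that $L\ge n/C$, except with probability at most $e^{-n/C}$.

The differences of $\beta_L$ are

$$
\begin{aligned}
\beta_L(m-1)-\beta_L(m+1)&=\frac{2m}{L+1}\,\beta_{L+1}(m),\\
\beta_L(m-2)-2\beta_L(m)+\beta_L(m+2)&=\frac{4(m^2-L-2)}{(L+1)(L+2)}\,\beta_{L+2}(m).
\end{aligned} \tag{B3}
$$

Introduce

$$
w_m=\frac{W_m}{n^{1/4}A_n^{1/2}},\qquad
\mathcal J=\frac{\sqrt n}{n-2}\sum_{k=1}^{n-2}\hat\jmath_k,\qquad
b_m=\operatorname{Tr}w_m\mathcal Jw_m,\qquad
a_m=\frac C{\sqrt n}e^{-m^2/(Cn)} .
$$

By (9) and (B3),

$$
b_m=\sqrt n\,j_m\|w_m\|_2^2=4m\sin\eta\,\frac{A_{n-1}}{A_n}\,\mathbb E_{n-1}\frac{\beta_{L+1}(m)}{L+1}.
$$

Deleting two steps as in (9), we have for $|k-k'|\ge2$

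$$
\operatorname{Tr}W_m\hat\jmath_k\hat\jmath_{k'}W_m=4\sin^2\eta\,\big(G^{(n-2)}_{m-2}-2G^{(n-2)}_m+G^{(n-2)}_{m+2}\big).
$$

The fewer than $3n$ remaining pairs $k,k'$ contribute at most $16G_m$ each. The standard Gaussian bounds on $\beta_L$, together with (B3), now give

$$
\|w_m\|_2\le a_m,\qquad \|\mathcal Jw_m\|_2\le a_m,\qquad |b_{m+2}-b_m|\le Cn^{-1/2}a_m^2, \tag{B4}
$$

$$
\|w_m\|_2^2\ge\frac1{Cn},\qquad b_m\ge\frac1{Cn}\qquad\text{for }m\in I_* . \tag{B5}
$$

Note that $\sum_ma_m\le C$ and $\sum_ma_m^2\le Cn^{-1/2}$.

**Distant resonances are orthogonal.** The near-zeros of $c_d$ obstruct the motion of $d$. We quantify this by a Combes–Thomas estimate [14].

Let $E|d\rangle=|d\rangle+|d-1\rangle$, so that $J=E^\dagger E$. Then $\mathcal A=E^\dagger K^{n-1}E$ with $K=Ec^2E^\dagger$. The matrix $K$ is tridiagonal, has non-negative entries and norm $\lambda$, and satisfies $K_{d-1,d}=c_d^2$.

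Put $\xi=\sqrt{\ln n/n}$, and define $F$ by $F(0)=0$ and $F(d)-F(d-1)=\min(1,\xi/|c_d|)$. Since $\cosh x-1\le x^2$ for $|x|\le1$, the Hermitian part of $e^{\pm F}Ke^{\mp F}$ is at most $\lambda+2\xi^2$. Hence, for $\tau>0$,

$$
\langle d|e^{\tau K}|d'\rangle\le e^{\tau(\lambda+2\xi^2)-|F(d)-F(d')|}.
$$

Entrywise, $K^{n-1}\le(n-1)!\,\tau^{1-n}e^{\tau K}$. Choosing $\tau=(n-1)/\lambda$ and using (B2), we obtain

$$
\mathcal A(0,d)\le Cn^{5/2}A_n\,e^{-|F(d)|}.
$$

Take the denominator $q$ belonging to $Q=n^{1/4}$. In any block of $q$ consecutive values of $d$, the $i$-th smallest $|c_d|$ is at most $\pi(i+1)/q$. So $F$ increases over the block by at least $\xi q\ln q/C$. This gives $|F(d)|\ge|d|\,\xi\ln n/C$ for $|d|\ge2n^{1/4}$. Consequently,

$$
\mathcal A(0,d)\le n^{-22}A_n\qquad\text{for }|d|>u_n\sqrt n,\qquad u_n=\frac C{\sqrt{\ln n}}\to0 .
$$

For positive operators, Hölder's inequality gives $\|ww'\|_1^2\le\|w\|_2\|w'\|_2\operatorname{Tr}ww'$. We conclude that

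$$
\|w_mw_{m'}\|_1\le n^{-10}\qquad\text{for }|m-m'|>2u_n\sqrt n . \tag{B6}
$$

**Removal of the interference terms.** Let $x_m\in[-\pi,\pi]$ denote $m\eta-\theta$ modulo $2\pi$. Put

$$
\omega=\frac{\Omega}{n^{1/4}A_n^{1/2}}=\sum_m\pm w_m\cot\frac{x_m}2,\qquad
\Sigma=\sum_m\frac{w_m^2}{\sin^2(x_m/2)} .
$$

We claim that, in measure with respect to $\theta$ and uniformly over $B$-regular pairs,

$$
\|\omega^2-\Sigma\|_1\to0,\qquad \operatorname{Tr}\mathcal J(\omega^2-\Sigma)\to0 . \tag{B7}
$$

Fix $\Lambda\ge2$ and put $y=\Lambda/\sqrt n$. Split $\cot(x/2)=f(x)+e(x)$, where

$$
f(x)=\frac{\sin x}{\cosh y-\cos x}=2\sum_{k\ge1}e^{-ky}\sin kx,\qquad
|e(x)|\le\frac C{|x|}\min\Big(1,\frac{y^2}{x^2}\Big).
$$

Accordingly $\omega=\omega_f+\omega_e$.

*(i) The smooth part.* For $m-m'=2d$, the average of $f(x_m)f(x_{m'})$ over $\theta$ is $p(d)-1$, where

$$
p(d)=\frac{\sinh2y}{\cosh2y-\cos2d\eta}\le\frac{Cy}{y^2+\sin^2d\eta}.
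$$

Let $O=1$ or $O=\mathcal J$. In the average of $\|O\omega_f\|_2^2$, the term $-1$ contributes $-\|\sum_m\pm Ow_m\|_2^2\le0$. Terms with $|d|>u_n\sqrt n$ are negligible by (B6) and $\|\mathcal J\|\le4\sqrt n$. By (B4) and (B1), the remaining terms are at most

$$
Cn^{-1/2}\sum_{|d|\le u_n\sqrt n}p(d)\le C(\Lambda^{-1}+\Lambda u_n).
$$

So the averages of $\|\omega_f\|_2^2$ and $\|\mathcal J\omega_f\|_2^2$ are at most $C/\Lambda+o(1)$. The same bound holds for the average of $\Psi^2:=\sum_ma_m^2f(x_m)^2$.

*(ii) The singular part.* Both $\|\omega_e\|_2$ and $\|\mathcal J\omega_e\|_2$ are at most $\Phi:=\sum_ma_m|e(x_m)|$. Discard the angles for which $|x_m|<\max(\varepsilon a_m,n^{-2})$ for some $m$. They have measure at most $C\varepsilon+o(1)$.

On the remaining angles, $\int|e(x_m)|\,d\theta\le C(\ln(\Lambda/\varepsilon)+m^2/n)$. By Markov's inequality, $\Phi\le C\varepsilon^{-1}\ln(\Lambda/\varepsilon)$ outside a further set of measure $\varepsilon$.

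*(iii) Off-diagonal terms of $\omega_e^2$.* Those with $|d|>u_n\sqrt n$ are again negligible by (B6). For the others, one of $|x_m|,|x_{m'}|$ is at least $|\sin d\eta|$. By (B4) and (B1), their total contribution to either quantity in (B7) is at most

$$
C\Phi\,n^{-1/2}y^2\sum_{0<|d|\le u_n\sqrt n}|\sin d\eta|^{-3}\le C\Lambda^2u_n^{3/2}\,\Phi .
$$

*(iv) The remaining terms.* The diagonal terms of $\omega_e^2$ differ from $\Sigma$ by an error of at most $Cn^{-1/2}+\Psi^2+2\Psi\Phi$. The difference $\omega^2-\omega_e^2$ contributes at most $\|\omega_f\|_2(\|O\omega_f\|_2+2\Phi)$.

Since $\Lambda^{-1/2}\ln\Lambda\to0$, all errors become small if we choose first $\varepsilon$ small, then $\Lambda$ large, and then $n$ large. This proves (B7).

**Upper bounds.** Put

$$
S_0=\operatorname{Tr}\Sigma,\qquad
S_1=\operatorname{Tr}\mathcal J\Sigma=\sum_m\frac{b_m}{\sin^2(x_m/2)},\qquad
S=\sum_m\frac{a_m^2}{\sin^2(x_m/2)} .
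$$

Then $S_0,|S_1|\le S$. Discard the angles where $|x_m|<a_mt^{-1/2}$ for some $m$, and apply Markov's inequality to the rest. This shows that $S>t$ only on a set of measure at most $Ct^{-1/2}$.

By (B5) and the density of the angles from $I_*$, we also have $S_0\ge1/C$ for every $\theta$. With (B7) it follows that

$$
\|R-\Sigma/S_0\|_1\to0,\qquad \sqrt n\,j^z-S_1/S_0\to0
$$

in measure. This proves (13) and the upper bound in (12). It also gives $Z_n\ge\sqrt nA_n/C$ for most $\theta$, which with (B2) is the bound used in Sec. II.

**Lower bound.** We must exclude cancellations in $S_1$. For $m\in I_*$, evaluate $S_1$ at the complex angle $\theta_m=m\eta+i\delta/\sqrt n$. By (B5), the $m$-th term has modulus at least $1/(C\delta^2)$. By (B1), the other terms add up to at most

$$
\frac Cn\sum_{d\neq0}\frac{e^{-d^2/(Cn)}}{\sin^2d\eta}\le C .
$$

Fix $\delta$, depending only on $B$, so small that $|S_1(\theta_m)|\ge1$.

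Now $S_1$ is a rational function of $e^{i\theta}$ with all its poles on the unit circle. The Poisson–Jensen inequality gives

$$
0\le\ln|S_1(\theta_m)|\le\int\mathcal P_m(\theta)\ln|S_1(\theta)|\,d\theta,
$$

where the Poisson kernel $\mathcal P_m$ is comparable to $\sqrt n/(1+nx_m^2)$. By separation and density, $n^{-1/2}\sum_{m\in I_*}\mathcal P_m$ lies between $1/C$ and $C$. Summing over $I_*$ yields

$$
\int\ln^-|S_1|\,d\theta\le C\int\ln^+|S_1|\,d\theta\le C .
$$

Thus $|S_1|<1/t$ only on a set of measure at most $C/\ln t$. Together with the bound on $S_0$, this proves the lower bound in (12).

**The sign.** Extend the sums to all $m\equiv n\pmod 2$, with $b_m=0$ outside $I_n$. The tail bound on $S$ is unchanged. For $0\le d\le n^{1/4}$, (B4) gives

$$
|S_1(\theta+2d\eta)-S_1(\theta)|\le Cn^{-1/4}S(\theta),
$$

after enlarging the constant in $a_m$. By the bounds just proved, these shifts preserve the sign of $S_1$ outside a set of measure $o(1)$.

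The shifts $2d\eta$ are $Cn^{-1/8}$-dense, so one of them maps the arc $-I$ onto $I$ up to an error $o(1)$. Also, $S_1$ is odd in $\theta$. Hence each sign of $S_1$, and so of $j^z$, occupies measure $|I|/2+o(1)$ in $I$. This completes the proof of Theorem 2.

## Appendix C: Computation of $Z_n(\theta)$ for rational $\eta/\pi$

Let $\eta=\pi l/q$. In (A3), sequences that meet a multiple of $q$ drop out. Shifting a whole sequence by $q$ multiplies its term by $(-1)^{ln}\zeta^q$. So the sum may be restricted to $1\le k_i\le q-1$, at the price of a factor $(1-(-1)^{ln}\zeta^q)^{-1}$.

The matrices $\sigma^{[b]}$ are orthogonal, with squared norms $2,1,1$ for $b=0,1,-1$. In $\operatorname{Tr}\Omega\Omega^\dagger$ only pairs of sequences with a constant offset $\pm\nu$ survive, and

$$
Z_n(\theta)=\frac{16}{|1-(-1)^{ln}\zeta^q|^2}\Big(z_n(0)+2\sum_{\nu=1}^{q-2}z_n(\nu)\cos\nu\theta\Big).
$$

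The prefactor is unchanged under $(n,\theta)\to(n-1,\theta\pm\eta)$. Substitution in (10) gives (14).

At $\nu=0$ the matrix $JS_\nu$ is non-negative and irreducible. Hence $z_n(0)$ is comparable to $\lambda_0^n$, where $\lambda_0$ is its Perron eigenvalue.

For $\nu\ge1$, apply the Cauchy–Schwarz inequality to the sum over sequences. It bounds $|z_n(\nu)|$ by the geometric mean of two sums of the $\nu=0$ type, restricted to $[1,q-1-\nu]$ and to $[1+\nu,q-1]$. A proper principal submatrix has a strictly smaller Perron eigenvalue. So $|z_n(\nu)|\le C\lambda_1^n$ with $\lambda_1<\lambda_0$, which proves Theorem 3.

Inserting $\sigma_k^x\pm i\sigma_k^y$ changes the offset by one at site $k$. The offset is then nonzero on at least one side of $k$. The same estimate bounds the in-plane magnetization by $C(\lambda_1/\lambda_0)^{\min(k,n-k)}$ for large $n$.

## Appendix D: Computation of $Z_n(\theta)$ for $\Delta>1$

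Let $\eta=i\mu$, $[k]=\sinh k\mu$ and $[k]!=[1]\cdots[k]$. Remove the poles of $Z_n$ by defining

$$
Y_n(\theta)=(-1)^nZ_n(\theta)\prod_{m\in I_n}\sin^2\frac{m\eta-\theta}2 .
$$

For real $\theta$, $Y_n=4^{-n-1}\|\mathcal Q\Omega\|_2^2$, where $\mathcal Q=\prod_{m\in I_n}(1-\zeta e^{m\mu})$. We show that $Y_n$ is asymptotically independent of $\theta$.

**Positivity of the Fourier coefficients.** A Pauli string in (A3) fixes the offsets $e_i=k_i-k_n$. Up to a constant factor, its coefficient is $\sum_{k\ge1}\zeta^k\prod_i[k+e_i]$. Sequences that reach zero drop out automatically.

The product $\prod_i[k+e_i]$ is a non-negative combination of products $\prod_{e=u}^v[k+e]$, taken over intervals of $n$ integers that contain all the $e_i$. To prove this, multiply in the factors in the order $i=n,n-1,\dots$. Each new offset $e$ lies in $[u-1,v+1]$, and

$$
[v-u+2]\,[k+e]=[v+1-e]\,[k+u-1]+[e-u+1]\,[k+v+1].
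$$

Both coefficients are non-negative. Whenever one is nonzero, the corresponding enlarged interval contains $e$.

By the $q$-binomial theorem, an interval of $n$ integers containing 0 contributes $\zeta^{1-u}[n]!/\mathcal Q$. So each Pauli coefficient of $\mathcal Q\Omega$ is a constant phase times a polynomial in $\zeta$ with non-negative coefficients. It follows that

$$
Y_n(\theta)=y_0+2\sum_{\nu\ge1}y_\nu\cos\nu\theta,\qquad y_\nu\ge0 . \tag{D1}
$$

**Values at the poles of $Z_n$.** Let $l=(n-m)/2$. From (2),

$$
Y_n(m\eta)=G_m\,\big([l]!\,[n-l]!\big)^2 .
$$

We evaluate $G_m$ for $n/4\le l\le n/2$. The largest possible value of $|d_k|$ is $\bar d_k=\min(k,l,n-k)$, and $\sum_k\bar d_k=l(n-l)$. By (5), a pair of paths with deficit $D=\sum_k(\bar d_k-|d_k|)$ has weight

$$
4^{1-n}e^{2\mu l(n-l)}\;e^{-2\mu D}\prod_{k=1}^{n-1}\big(1+e^{-2\mu|d_k|}\big)^2 .
$$

The upper and lower envelopes of the pair differ from the highest and lowest paths by two Young diagrams of total area $D$. There are at most $e^{C\sqrt D}$ such pairs of diagrams.

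Since $\bar d_k\ge\frac12\min(k,n-k)$, at most $C\sqrt D$ sites have $|d_k|\le\bar d_k/2$. This bounds the product over $k$ by $Ce^{C\sqrt D}$. It also bounds the number of pairs with given envelopes by $2e^{C\sqrt D}$, because the two paths can be exchanged only where they meet. The sum over $D$ is therefore dominated by the convergent series $\sum_DCe^{C\sqrt D-2\mu D}$.

For fixed $D$ and $n\to\infty$, the diagrams sit at the corners of the extreme paths, where $\bar d_k\ge n/4$. Then there are exactly two pairs with the given envelopes, and the product over $k$ tends to $\prod_{i\ge1}(1+e^{-2\mu i})^4$. By dominated convergence, $4^{n-1}e^{-2\mu l(n-l)}G_m$ tends to a positive constant. Including the factorials, we find

$$
Y_n(m\eta)=\mathcal N_n\,(1+o(1)),\qquad \mathcal N_n=\Xi\;16^{-n}e^{\mu n(n+1)}, \tag{D2}
$$

uniformly for $m\in I_n$ with $0\le m\le n/2$. The constant $\Xi>0$ depends only on $\mu$.

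**The current.** Use (D1) and (D2) with some $m\ge n/3$. This gives $\sum_{\nu\ge1}y_\nu e^{\nu\mu}\le Ce^{-\mu n/3}\mathcal N_n$. Using them again with $m=0$ or $1$ gives $y_0=\mathcal N_n(1+o(1))$. Hence $Y_n(\theta)=\mathcal N_n(1+o(1))$ uniformly in the strip $|\operatorname{Im}\theta|\le\mu$.

In terms of $Y_n$, Eq. (10) reads

$$
j^z=-\frac{2\sin\eta}{Y_n(\theta)}\Big(Y_{n-1}(\theta-\eta)\sin^2\frac{n\eta+\theta}2-Y_{n-1}(\theta+\eta)\sin^2\frac{n\eta-\theta}2\Big).
$$

Here $\sin\eta=i\sinh\mu$ and $\mathcal N_{n-1}/\mathcal N_n=16e^{-2\mu n}$. Both squared sines are $O(e^{\mu n})$, and their difference is $i\sinh n\mu\,\sin\theta$. This gives (15). The case $\Delta<-1$ follows from (11).
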